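\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title[Small values of generic ternary diagonal forms]{Small values of generic ternary diagonal forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

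\begin{abstract}
We give a short, self-contained proof of Schindler's theorem on small values of $x_1^k-\alpha_2x_2^k-\alpha_3x_3^k$ for fixed $\alpha_2$ and almost all $\alpha_3$. The required count of rational points near a surface is obtained by comparing a lattice with its dual, and stationary phase is not needed anywhere. For $k\geq4$ the unconditional part of the theorem follows from continued fractions alone, with the exponent $k-12/5$ improved to $k-3+2/k$.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $k\geq3$ and positive real numbers $\alpha_2,\alpha_3$, put
$$f(\bx)=x_1^k-\alpha_2x_2^k-\alpha_3x_3^k.$$
This note concerns the smallest value of $|f|$ at integer points of size $P$, when $\alpha_2$ is given and $\alpha_3$ is typical. Bourgain \cite{Bou} treated the quadratic analogue, building on work of Blomer, Bourgain, Radziwi\l\l\ and Rudnick \cite{BBRR}. Schindler \cite[Theorem 1.1]{Sch} then proved the following result, of which we give a simpler proof.

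\begin{theorem}\label{thm1}
Fix $k\geq3$ and $\alpha_2>0$. For Lebesgue almost every $\alpha_3\in[1/2,1]$ and every $\eps>0$ the following bounds hold, with implied constants depending on $k,\alpha_2,\alpha_3,\eps$.

\noindent{\rm(a)} If the Lindel\"of hypothesis for the Riemann zeta function is true, then
$$\min_{\substack{\bx\in\Z^3\\ \max_i|x_i|\sim P}}|f(\bx)|\ll P^{k-3+\eps}.$$
{\rm(b)} Without any hypothesis,
$$\min_{\substack{\bx\in\Z^3\\ \max_i|x_i|\sim P}}|f(\bx)|\ll P^{k-12/5+\eps}.$$
\end{theorem}

Except when $k=3$, part (b) is superseded by the next statement, whose proof takes one paragraph. We have not found it in the literature.

\begin{theorem}\label{thm2}
Fix $k\geq4$. For almost every $\alpha_3\in[1/2,1]$, every $\alpha_2>0$ and every $\eps>0$,
$$\min_{\substack{\bx\in\Z^3\\ \max_i|x_i|\sim P}}|f(\bx)|\ll P^{k-3+2/k+\eps}.$$
\end{theorem}

The points that we find in part (a), and in part (b) for odd $k$, have all three coordinates of order $P$. Those in Theorem \ref{thm2}, on which we rely for even $k$ in part (b), have a smaller middle coordinate, as the statements permit.

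The proof in \cite{Sch} rests on three substantial inputs: Huang's theorem on rational points near hypersurfaces \cite{Hua}, Titchmarsh's theory of two-dimensional exponential sums and integrals \cite{Tit34} (see also \cite{Blo}), and the large values argument of \cite[Sections 3 and 4]{Bou}. Ghosh and Kumaraswamy \cite{GK} extended part (b), and a conditional form of part (a), to inhomogeneous forms. They replace the first input by an adaptation of the work of Robert and Sargos \cite{RS}, and keep the other two. We retain Bourgain's starting point, a variance computation in $\log\alpha_3$, but quote none of these results.

First, we prove the upper bound that is needed from \cite{Hua} in about a page (Theorem \ref{thm3}). The idea of iterating between a counting problem and its dual is due to Robert and Sargos and to Huang, who pass to the dual by stationary phase. We instead count the points of a lattice in a box tangent to the surface, and apply the standard transference inequality to that box. Tangent boxes and linear patches appear in this subject in \cite{Elk,BVVZ}, and \cite{GGO} uses related boxes on the Fourier side for curves.

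Second, for odd $k$ we let $x_2$ be negative. The third derivative of $\log(x_1^k-\alpha_2x_2^k)$ then behaves like multiplication of complex numbers, and a bound of Titchmarsh's type follows from two differencing steps and the first derivative test. The sign matters: in the positive quadrant there are degenerate shifts, since the quadratic form in the proof of \cite[Lemma 4.3]{Sch} is indefinite.

Third, we apply the Hal\'asz--Montgomery argument \cite{Mon} to the square of a zeta sum, as Bourgain does, but directly inside the variance. This removes the level sets, Huxley's subdivision and Weyl's bound for $\zeta$.

What we quote is textbook material: basic Fourier analysis, the divisor bound, the growth of $\zeta$ on the imaginary axis, the Kusmin--Landau inequality and basic facts on continued fractions. A proof of the Riemann hypothesis has recently been announced (see the introduction of \cite{Pin}). It would make (a) unconditional and (b) a consequence of (a). We have not examined it and do not use it.

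\medskip
\noindent{\bf Notation.} We write $|\cdot|$ for the maximum norm, $X\sim P$ for $P\leq X\leq2P$, and $\widehat W(t)=\int W(y)e^{-ity}\dd y$. The parameter $P$ is large, $0<\eta\leq1/20$ is fixed, and $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $k,\alpha_2,\eta,\eps$ and on fixed weight functions.

If $0<|\bx|\leq P$ and $d=\lceil P/|\bx|\rceil$, then $|d\bx|\sim P$ and $f(d\bx)=d^kf(\bx)$. In both theorems it is therefore enough to find a point with $P^{1-\eps}\ll|\bx|\leq P$.

\section{Reduction to a mean value}

Write $\Phi(u_1,u_2)=u_1^k-\alpha_2u_2^k$ and $\phi=\frac1k\log\Phi$. Put
$$z=-\alpha_2^{-1/k}\quad(k\text{ odd}),\qquad z=(2\alpha_2)^{-1/k}\quad(k\text{ even}),$$
so that $\Phi(1,z)>0$. Let $\cB$ be a closed square centred at $(1,z)$, with sides parallel to the axes and sufficiently small in terms of $k$ and $\alpha_2$. Fix $W\in C_c^\infty(\R)$ equal to $1$ on $\phi(\cB)+[0,1]$, and define
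$$F(t)=\frac1{P^2}\sum_{\bx\in P\cB\cap\Z^2}e^{it\phi(\bx/P)},\qquad
Z_N(t)=\sum_{n\geq1}\frac1nW\Big(\log\frac nN\Big)\Big(\frac nN\Big)^{-it}.$$

\begin{lemma}\label{lem1}
Let $P^2\leq T\leq P^3$. For all $\alpha_3\in[1/2,1]$ outside a set of measure $O(I)$, where
$$I=\int_{-T}^T|F(t)|^2\,|Z_P(t)-\widehat W(t)|^2\dd t,$$
there is an integer point with $|x_1|,|x_2|,|x_3|\asymp P$ and $|f(x_1,x_2,x_3)|\ll P^{k+\eta}/T$.
\end{lemma}

\begin{proof}
Take a Schwartz function $\kappa$ with $\widehat\kappa(0)=1$ and $\supp\widehat\kappa\subset[-1,1]$, and set $\kappa_T(y)=T\kappa(Ty)$. Since $\phi(\bx/P)=\phi(\bx)-\log P$, the functions
\begin{align*}
S(\xi)&=\frac1{P^2}\sum_{\bx\in P\cB\cap\Z^2}\ \sum_{n\geq1}\frac1nW\Big(\log\frac nP\Big)\kappa_T\big(\phi(\bx)-\log n-\xi\big),\\
S_0(\xi)&=\frac1{P^2}\sum_{\bx\in P\cB\cap\Z^2}(W*\kappa_T)\big(\phi(\bx/P)-\xi\big)
\end{align*}
satisfy
$$S(\xi)-S_0(\xi)=\frac1{2\pi}\int\widehat\kappa(t/T)F(t)\big(Z_P(t)-\widehat W(t)\big)e^{-it\xi}\dd t.$$
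Plancherel's theorem gives $\int|S-S_0|^2\ll I$. Moreover $S_0(\xi)\gg1$ on $[-1,0]$, because $W*\kappa_T=W+O(1/T)$. Hence $|S(\xi)|\gg1$ for all $\xi\in[-1,0]$ outside a set of measure $O(I)$. For such $\xi$ the rapid decay of $\kappa$ forces some term of $S(\xi)$, with $n\asymp P$, to have
$$|\phi(\bx)-\log n-\xi|\leq P^\eta/T.$$
With $\alpha_3=e^{k\xi}$ this gives $|f(x_1,x_2,n)|\ll P^{k+\eta}/T$.
\end{proof}

The next lemma is standard, and holds for any $W\in C_c^\infty(\R)$.

\begin{lemma}\label{lem2}
For $N\geq1$ and $t\in\R$ we have
\begin{equation}\label{zeta0}
Z_N(t)-\widehat W(t)\ll N^{-1}(1+|t|)^{1/2+\eps}.
\end{equation}
Under the Lindel\"of hypothesis the left side is also $O(N^{-1/2}(1+|t|)^\eps)$.
\end{lemma}

\begin{proof}
The function $\widehat W$ is entire and decays rapidly in horizontal strips. By Mellin inversion,
$$Z_N(t)=\frac1{2\pi i}\int_{\Re s=2}\widehat W\big(t+i(s-1)\big)N^{s-1}\zeta(s)\dd s,$$
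and the residue of the integrand at $s=1$ is $\widehat W(t)$. For the first bound, move the contour to $\Re s=0$, where $\zeta(s)\ll(1+|s|)^{1/2+\eps}$ by the functional equation \cite[Section 5.1]{Tit}. For the second, move it to $\Re s=1/2$.
\end{proof}

\section{A counting problem and its dual}

In this section we estimate the mean square of $F$. The main step is the following special case of \cite[Theorem 1]{Hua}.

\begin{theorem}\label{thm3}
Let $g$ be a smooth function on an open set $\cD\subset\R^2$ such that $\nabla g$ is a diffeomorphism of $\cD$ onto its image. Let $K\subset\cD$ be compact and $C>0$. For $Q\geq1$ let $N(Q)$ be the number of $(q,\ba,b)\in\Z\times\Z^2\times\Z$ with
$$Q\leq q<2Q,\qquad \ba/q\in K,\qquad |b-qg(\ba/q)|\leq C/q.$$
Then $N(Q)\ll_{g,K,C,\eps}Q^{2+\eps}$.
\end{theorem}

\begin{proof}
We use the following transference inequality. For a fixed $A>0$ and any lattice $\Lambda\subset\R^4$ with dual lattice $\Lambda^*$,
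\begin{equation}\label{transfer}
\#\{\lambda\in\Lambda:|\lambda|\leq A\}\ll_A\covol(\Lambda)^{-1}\,\#\{\lambda\in\Lambda^*:|\lambda|\leq1\}.
\end{equation}
To see this, apply Poisson summation to a non-negative Schwartz function that is at least $1$ on $[-A,A]^4$ and whose Fourier transform is supported in $[-1,1]^4$.

Throughout the proof, $\bv$ stands for $\nabla g(\bu)$. The Legendre transform $g^*$ is defined on $\nabla g(\cD)$ by $g(\bu)+g^*(\bv)=\bu\cdot\bv$. It satisfies $\nabla g^*(\bv)=\bu$, so the hypothesis of the theorem also holds for $g^*$.

We show by induction on $n\geq1$ that $N(Q)\ll Q^{2+1/n}$ for all $g,K,C$. The case $n=1$ is trivial. Assume the claim for $n$, let $Q$ be large, and define $R>1$ by $R^2=Q^{1/(n+1)}$. Fix a compact neighbourhood $K_1\subset\cD$ of $K$. For $\bu\in K_1$ consider the lattices
\begin{align*}
\Lambda_\bu&=\Big\{\Big(\frac qQ,\ \frac{\ba-q\bu}R,\ \frac Q{R^2}\big(b-\bv\cdot\ba+qg^*(\bv)\big)\Big):(q,\ba,b)\in\Z^4\Big\},\\
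\Lambda_\bu^*&=\Big\{\Big(Q\big(d-\bu\cdot\bc+jg(\bu)\big),\ R(j\bv-\bc),\ \frac{R^2j}Q\Big):(j,\bc,d)\in\Z^4\Big\}.
\end{align*}
The scalar product of the two displayed vectors is $qd-\ba\cdot\bc+bj$, so the lattices are dual to each other. The covolume of $\Lambda_\bu$ is $R^{-4}$.

Let $(q,\ba,b)$ be counted by $N(Q)$. If $|\bu-\ba/q|\leq R/Q$, then $\bu\in K_1$, and Taylor's theorem gives
$$b-\bv\cdot\ba+qg^*(\bv)=b-qg(\bu)-\bv\cdot(\ba-q\bu)=b-qg(\ba/q)+O(R^2/Q)\ll R^2/Q.$$
Thus each such triple yields a point of $\Lambda_\bu$ of norm $O(1)$, for a set of $\bu$ of measure at least $(R/Q)^2$. Integrating \eqref{transfer} over $\bu$, we obtain
\begin{equation}\label{dual}
N(Q)\ll Q^2R^2\int_{K_1}\#\{\lambda\in\Lambda_\bu^*:|\lambda|\leq1\}\dd\bu.
\end{equation}

It remains to show that the integral is $O(1)$. The only point with $j=0$ that it counts is the origin, and by symmetry we may assume that $j>0$. Then
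$$j\leq Q/R^2,\qquad|\bc/j-\bv|\leq1/(jR).$$
In particular $\bc/j$ lies in a fixed compact subset of $\nabla g(\cD)$, and a given triple $(j,\bc,d)$ is counted only for a set of $\bu$ of measure $O((jR)^{-2})$. Taylor's theorem, now for $g^*$, gives
$$jg^*(\bc/j)=jg^*(\bv)+\bu\cdot(\bc-j\bv)+O(1/j)=\bu\cdot\bc-jg(\bu)+O(1/j)=d+O(1/j).$$
By the induction hypothesis for $g^*$, there are $O(J^{2+1/n})$ such triples with $J\leq j<2J$. Summing over powers of two, we bound the integral in \eqref{dual} by a constant times
$$1+\sum_{J\leq Q/R^2}\frac{J^{2+1/n}}{(JR)^2}\ll1+\frac{(Q/R^2)^{1/n}}{R^2}=2.$$
Therefore $N(Q)\ll Q^2R^2=Q^{2+1/(n+1)}$, which completes the induction.
\end{proof}

\begin{proposition}\label{prop1}
For $U>0$ we have
$$\int_{-U}^U|F(t)|^2\dd t\ll P^\eps(1+U/P^2).$$
\end{proposition}

\begin{proof}
We may assume that $U\geq P^2$. Majorizing the indicator function of $[-U,U]$ by a multiple of the Fej\'er kernel $(\sin(t/2U)/(t/2U))^2$, we bound the integral by a constant times
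$$UP^{-4}\,\#\{\bx,\by\in P\cB\cap\Z^2:|\phi(\bx)-\phi(\by)|\leq P^{-2}\}.$$
The pairs counted here satisfy $\Phi(\bx)-\Phi(\by)\ll P^{k-2}$, and hence
$$x_1-y_1g(x_2/y_1,y_2/y_1)\ll1/P,\qquad g(\bu)=(1+\alpha_2u_1^k-\alpha_2u_2^k)^{1/k}.$$
The Hessian determinant of $g$ at $(z,z)$ is $-(k-1)^2\alpha_2^2z^{2k-4}\neq0$. So $\nabla g$ is a diffeomorphism near $(z,z)$, and as $\cB$ is small, Theorem \ref{thm3} applies with $(q,\ba,b)=(y_1,(x_2,y_2),x_1)$. It shows that there are $O(P^{2+\eps})$ pairs.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Suppose that $\tau\in\{3,12/5\}$ is such that, for every $\eta$,
\begin{equation}\label{goal}
I\ll P^{-\eta/3}\qquad\text{when }T=P^{\tau-\eta}.
\end{equation}
Apply Lemma \ref{lem1} and the Borel--Cantelli lemma with $P$ running through the powers of two. For almost every $\alpha_3$ and all large $P$ in this sequence, we get an integer point with $|x_i|\asymp P$ and $|f|\ll P^{k-\tau+2\eta}$. Rescaling as in the introduction covers all large real $P$. Letting $\eta$ tend to zero along a sequence, we obtain the bound $P^{k-\tau+\eps}$.

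Under the Lindel\"of hypothesis, Lemma \ref{lem2} and Proposition \ref{prop1} give, for $T=P^{3-\eta}$,
$$I\ll P^{-1+\eps}\,T/P^2=P^{-\eta+\eps}.$$
This proves part (a).

For $k\geq4$, part (b) is contained in Theorem \ref{thm2}, which is proved independently in the next section. Only $k=3$ remains. The argument is the same for every odd $k$, so from now on let $k$ be odd and $T=P^{12/5-\eta}$. We first need a pointwise bound for $F$.

\begin{lemma}\label{lem3}
For $0<t\leq T$ we have $|F(t)|^2\ll P^{-2/5}+P^{7/10}t^{-1/2}$.
\end{lemma}

\begin{proof}
In the linear coordinates given by $\bu=(r+s,z(r-s))$, we have $\Phi=(r+s)^k+(r-s)^k$, and the centre of $\cB$ is $(r,s)=(1,0)$. Near this point,
$$\phi=\frac{\log2}k+\log r+\frac{k-1}2\cdot\frac{s^2}{r^2}+O(s^4).$$
Let $\partial_\bh,\partial_\bl$ be the derivatives along vectors with coordinates $(h_r,h_s)$ and $(l_r,l_s)$. At the centre of $\cB$,
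$$\partial_r\partial_\bh\partial_\bl\phi=2\big(h_rl_r-(k-1)h_sl_s\big),\qquad
\partial_s\partial_\bh\partial_\bl\phi=-2(k-1)(h_rl_s+h_sl_r).$$
Up to non-zero constants these are the real and imaginary parts of the product
$$(h_r+i\sqrt{k-1}\,h_s)(l_r+i\sqrt{k-1}\,l_s).$$
Hence $|\nabla\partial_\bh\partial_\bl\phi|\asymp|\bh||\bl|$ at the centre. We now return to the original coordinates. Since $\cB$ is small, for all non-zero $\bh,\bl$ there is an index $j\in\{1,2\}$ such that
\begin{equation}\label{third}
|\partial_j\partial_\bh\partial_\bl\phi|\asymp|\bh||\bl|\qquad\text{throughout }\cB.
\end{equation}

For a function $a$ on $\Z^2$ supported in $P\cB$, write $\langle a\rangle=P^{-2}\sum_\bx a(\bx)$ and $a_\bh(\bx)=a(\bx+\bh)\overline{a(\bx)}$. For an integer $1\leq H\leq P$, averaging over the shifts in $\{1,\dots,H\}^2$ and applying Cauchy--Schwarz gives van der Corput's inequality
$$|\langle a\rangle|^2\ll H^{-2}\sum_{|\bh|<H}|\langle a_\bh\rangle|.$$
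Let $a(\bx)=e^{it\phi(\bx)}$ on $P\cB$ and $L=\lceil P^{1/5}\rceil$. Use the inequality for $a$ with $H=L$, then Cauchy--Schwarz, and then the inequality for $a_\bh$ with $H=L^2$. Bounding the terms with a zero shift trivially, we find that
\begin{equation}\label{vdc}
|F(t)|^4\ll L^{-4}+L^{-6}\sum_{0<|\bh|<L}\ \sum_{0<|\bl|<L^2}|\langle(a_\bh)_\bl\rangle|.
\end{equation}
The function $(a_\bh)_\bl$ is supported on a rectangle with sides parallel to the axes. There it equals $e^{i\psi}$, where
$$\psi(\bx)=t\int_0^1\!\!\int_0^1(\partial_\bh\partial_\bl\phi)(\bx+\mu\bh+\nu\bl)\dd\mu\dd\nu.$$
The third derivatives of $\phi$ are homogeneous of degree $-3$. Thus \eqref{third} shows that on this rectangle
$$|\partial_j\psi|\asymp t|\bh||\bl|P^{-3}\ll P^{-\eta}.$$

The Kusmin--Landau inequality \cite[Theorem 2.1]{GrK} states that a sum $\sum e^{i\theta(n)}$ over an interval is $O(1/\delta)$ if $\theta'$ is monotone and $\delta\leq|\theta'|\leq1$ there. Since $\partial_j\psi$ is a rational function of bounded degree, it is monotone on each of $O(1)$ pieces of any segment in the direction $j$. Summing over $O(P)$ such segments, we get $\langle(a_\bh)_\bl\rangle\ll P^2/(t|\bh||\bl|)$. Now \eqref{vdc} gives
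$$|F(t)|^4\ll L^{-4}+P^2L^{-3}t^{-1}\ll P^{-4/5}+P^{7/5}t^{-1}.\qedhere$$
\end{proof}

We can now prove \eqref{goal} with $\tau=12/5$. By \eqref{zeta0} and Proposition \ref{prop1}, the range $|t|\leq P^{3/2}$ contributes $O(P^{-1/2+\eps})$ to $I$. Outside this range $\widehat W(t)$ is negligible. By symmetry in $t$ and dyadic subdivision, it suffices to show that
\begin{equation}\label{goal2}
J:=\int_U^{2U}|F(t)|^2|Z_P(t)|^2\dd t\ll P^{-\eta/2+\eps}\qquad(P^{3/2}\leq U\leq T/2).
\end{equation}

Write $|F|^2|Z_P|^2=\rho Z_P^2$ with $|\rho|=|F|^2$, and expand
$$Z_P(t)^2=\sum_m\frac{c_m}m\Big(\frac m{P^2}\Big)^{-it}.$$
Here $c_m\ll P^\eps$ by the divisor bound, and $c_m=0$ unless $\log(m/P^2)\in\supp W+\supp W$. Fix a non-negative $V\in C_c^\infty(\R)$ equal to $1$ on this set. By Cauchy--Schwarz,
$$J^2\ll P^\eps\sum_m\frac1mV\Big(\log\frac m{P^2}\Big)\bigg|\int_U^{2U}\rho(t)\Big(\frac m{P^2}\Big)^{-it}\dd t\bigg|^2.$$
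On opening the square, the sum over $m$ becomes $Z_{P^2}(t-t')$, formed with the weight $V$. So \eqref{zeta0} gives
\begin{align*}
J^2&\ll P^\eps\int_U^{2U}\!\!\int_U^{2U}|F(t)|^2|F(t')|^2\big(|\widehat V(t-t')|+P^{-2}T^{1/2}\big)\dd t\dd t'\\
&\ll P^\eps\Big(M\max_{[U,2U]}|F|^2+M^2P^{-2}T^{1/2}\Big),
\end{align*}
where $M=\int_U^{2U}|F|^2\ll P^\eps(1+U/P^2)\ll P^{2/5-\eta+\eps}$ by Proposition \ref{prop1}. Since $T^{1/2}\leq P^{6/5}$, the second term is $O(P^{-2\eta+\eps})$. By Lemma \ref{lem3}, the first is
$$\ll P^\eps(1+U/P^2)\big(P^{-2/5}+P^{7/10}U^{-1/2}\big)\ll P^\eps\big(P^{-2/5}+P^{-1/20}+P^{-\eta}+P^{-1/10}\big).$$
As $\eta\leq1/20$, this proves \eqref{goal2}, and with it part (b) for odd $k$.\qed

\section{Continued fractions and degree $k\geq4$}

We finish by proving Theorem \ref{thm2}. The construction uses the point with $x_2=0$, where the curve $f=0$ is very flat. The effect of such points on the number of nearby rational points is noted in \cite[Example 4]{Hua}. The greedy choice of the last variable is familiar from work on gaps between sums of powers \cite{BC}.

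\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\beta=\alpha_3^{1/k}$. By the Borel--Cantelli lemma, for almost every $\alpha_3$ we have $|\beta-p/q|\gg_{\beta,\eps}q^{-2-\eps}$ for all fractions $p/q$ and all $\eps>0$. The convergents $p_n/q_n$ of $\beta$ satisfy $|\beta-p_n/q_n|<1/(q_nq_{n+1})$, so $q_{n+1}\ll q_n^{1+\eps}$. They lie alternately below and above $\beta$. Hence for every large $P$ there is a convergent $p/q$ with
$$P^{1-\eps}\ll q\leq P,\qquad0<p-\beta q<1/q.$$
Then $p\leq q$, and $D=p^k-\alpha_3q^k$ satisfies $0<D\ll q^{k-2}$. Take $r=\lfloor(D/\alpha_2)^{1/k}\rfloor$, so that $r\ll q^{1-2/k}$ and $|(p,r,q)|=q$. We have
$$0\leq f(p,r,q)=D-\alpha_2r^k<\alpha_2\big((r+1)^k-r^k\big)\ll q^{(k-1)(1-2/k)}=q^{k-3+2/k}.$$
Rescaling as in the introduction gives the theorem.
\end{proof}

Since $3-2/k\geq5/2>12/5$ for $k\geq4$, this also completes the proof of Theorem \ref{thm1}.

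\end{document}
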